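\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Bir}{\mathop{\rm Bir}\nolimits}
\newcommand{\Pic}{\mathop{\rm Pic}\nolimits}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\cal O}}

\begin{document}

\begin{center}
\large \bf Right-angled Coxeter groups as groups of birational\\
self-maps of rationally connected varieties
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.3cm}

\begin{quote}
{\small We show that every finitely generated right-angled Coxeter
group is the full group of birational self-maps of a non-singular
rationally connected complex projective variety. The same is true
for its semidirect product with any finite group acting on the
Coxeter diagram, and the variety can be chosen in every
sufficiently high dimension. In particular, the group of birational
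self-maps of a rationally connected variety can be commensurable
with any given right-angled Artin group, can be a cocompact lattice
in the isometry group of the hyperbolic space of dimension 2, 3 or
4, and can be a Gromov hyperbolic group of arbitrarily high virtual
cohomological dimension.

Bibliography: 20 items.}
\end{quote}

AMS classification: 14E07, 14E05, 14M22, 20F55

Key words: birational self-map, rationally connected variety,
Coxeter group, Mori fibre space, Calabi-Yau variety, quadric.

\section*{Introduction}

{\bf 0.1. The main results.} Which abstract groups are isomorphic
to the group $\Bir X$ of all birational self-maps of a rationally
connected complex variety $X$? It is easy to make a given linear
group act on such a variety. The difficulty is to exclude all other
birational self-maps. A rationally connected variety has no
pluricanonical forms and no minimal model, and its group $\Bir X$
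has been computed in comparatively few cases. When that group is
known and is infinite and finitely generated, it is typically built
from groups of order two by free and direct products (see
Subsection 0.4). The natural class containing such products is that
of right-angled Coxeter groups. We solve the realization problem
for the whole of this class.

Let $\Gamma$ be a finite graph without loops or multiple edges,
with the set of vertices $I$ and the set of edges $E$. We write
$i\sim j$ if $\{i,j\}\in E$.

{\bf Definition 0.1.} The {\it right-angled Coxeter group} with the
diagram $\Gamma$ is
$$
W(\Gamma)=\langle\, s_i,\ i\in I \mid s_i^2=1,\quad
s_is_j=s_js_i\ \mbox{for}\ \{i,j\}\notin E\,\rangle .
$$
Thus the edges join the generators that do {\it not} commute.

If a finite group $G$ acts on $\Gamma$, not necessarily faithfully,
then it permutes the generators, and we can form the group
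$W(\Gamma)\rtimes G$.

{\bf Theorem 0.1.} {\it Let $\Gamma$ be a finite graph and $G$ a
finite group acting on it. For every sufficiently large $n$ there
is a non-singular rationally connected complex projective variety
$X$ of dimension $n$ such that}
$$
\Bir X\cong W(\Gamma)\rtimes G.
$$

For instance, the complete graph with the set of vertices $G$ gives
the free product $(\ZZ/2)*G$. For $G=\ZZ/3$ this is
$\mathop{\rm PSL}_2(\ZZ)$. Known facts about right-angled groups
give many further examples.

{\bf Corollary 0.1.} {\it There are non-singular rationally
connected projective varieties $X$ for which the group $\Bir X$ is
finitely presented and has any one of the following properties:

{\rm (i)} it contains a given finitely generated right-angled Artin
group as a subgroup of finite index;

{\rm (ii)} it is a cocompact lattice in the isometry group of the
real hyperbolic space of a given dimension $k\in\{2,3,4\}$;

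{\rm (iii)} it is Gromov hyperbolic, and its virtual cohomological
dimension exceeds a given number;

{\rm (iv)} it contains a given finitely generated Coxeter group, or
the fundamental group of a given closed hyperbolic 3-manifold.}

We do not obtain a description of all groups $\Bir X$. In
particular, our construction does not realize arbitrary subgroups
of finite index in $W(\Gamma)$, so in (i) we do not get the Artin
group itself.

Theorem 0.1 is deduced from two independent results. The first one
turns a relative group of birational self-maps into an absolute
one. For a surjective morphism $f\colon S\to B$ of projective
varieties set
$$
\Bir(S/B)=\{\beta\in\Bir S\mid f\circ\beta=f\}.
$$
The fibres of $f$ are allowed to be disconnected.

{\bf Theorem 0.2.} {\it Let $S$ be a non-singular rationally
connected projective variety of positive dimension. Let
$f\colon S\to B$ be a surjective morphism onto a projective variety
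such that $f_*\OO_S(rK_S)\neq 0$ for some $r\geqslant 1$. Then for
every sufficiently large $n$ there is a non-singular rationally
connected projective variety $X$ of dimension $n$ with}
$\Bir X\cong\Bir(S/B)$.

Note that $S$ may be rational, in which case $\Bir(S/B)$ is a
subgroup of a Cremona group.\vspace{0.3cm}

{\bf 0.2. The variety associated with a graph.} The second result
supplies the fibrations to which Theorem 0.2 is applied. Assume
that $\Gamma$ is non-empty and has no isolated vertices. Fix an
integer
\begin{equation}\label{eq:m}
m>8|I|^2.
\end{equation}
For $i\in I$ set $n_i=m\deg(i)$, where $\deg(i)$ is the number of
edges at $i$. Let $U_i=\CC^{n_i+2}$, let $q_i$ be the sum of the
squares of the coordinates on $U_i$, and set
$$
Q_i=\{q_i=0\}\subset\PP(U_i),\qquad P=\prod_{i\in I}Q_i .
$$
Here $\PP(U_i)$ is the space of lines in $U_i$, and $\dim Q_i=n_i$.
For an edge $e=\{i,j\}$ let $R_e=U_i^*\otimes U_j^*$ be the space
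of bilinear forms on $U_i\times U_j$. Our space of parameters is
$$
{\cal A}=T\oplus\bigoplus_{e\in E}R_e^{\oplus m},
$$
where $T$ is an arbitrary finite-dimensional vector space. It does
not enter the equations and will serve only to make the action of
$G$ faithful. A point of ${\cal A}$ gives forms
$b_{e,1},\dots,b_{e,m}\in R_e$ for every edge. Define
${\cal Y}\subset P\times{\cal A}$ by the equations
\begin{equation}\label{eq:Y}
b_{e,k}(x_i,x_j)=0,\qquad e=\{i,j\}\in E,\quad k=1,\dots,m.
\end{equation}
Let $L=\CC({\cal A})$, and let $Y$ be the generic fibre of the
projection ${\cal Y}\to{\cal A}$.

{\bf Theorem 0.3.} {\it The variety $Y$ is a non-singular
geometrically irreducible projective variety over $L$ with trivial
canonical class. The group $\Bir_L Y$ of its birational self-maps
defined over $L$ is isomorphic to $W(\Gamma)$.}

The generators are easy to see. Fix all coordinates of a general
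point of $Y$ except $x_i$. The equations (\ref{eq:Y}) then impose
$n_i$ linear conditions on $x_i$. These define a line in
$\PP(U_i)$, which meets $Q_i$ in two points. The generator $s_i$
interchanges the two points.\vspace{0.3cm}

{\bf 0.3. The structure of the paper.} Theorem 0.2 is proved in
\S 1. The variety $X$ is a resolution of a birationally superrigid
Fano fibration over $S$, pulled back from $B$. In \S 2 we compute
the Picard group and the nef cone of $Y$ and construct the action
of $W(\Gamma)$. In \S 3 we show that $Y$ has no other birational
self-maps, and then deduce Theorem 0.1 and Corollary
0.1.\vspace{0.3cm}

{\bf 0.4. Historical remarks.} The computation of the groups
$\Bir X$ for rationally connected varieties of dimension at least
three began with the theorem of Iskovskikh and Manin \cite{IM}: for
a non-singular quartic threefold this group is finite. Corti,
Pukhlikov and Reid \cite{CPR} found generators for the general
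members of the 95 families of weighted Fano threefold
hypersurfaces. The relations were determined by Cheltsov and Park
\cite{ChP}; most of the infinite groups that appear are, up to a
finite group, free products of a few groups of order two. Direct
products of Fano varieties were treated by Pukhlikov \cite{P05} in
the superrigid case, and by Cheltsov \cite{Ch} for factors with
infinite groups of birational self-maps. Free and direct products
of groups of order two give only special right-angled Coxeter
groups. Already the path with four vertices and the pentagon cannot
be obtained in this way.

For varieties with trivial canonical class, the closest result is
due to Cantat and Oguiso \cite{CO}. For a general hypersurface of
multidegree $(2,\dots,2)$ in $(\PP^1)^k$, $k\geqslant 4$, they
showed that the group of birational self-maps is the free product
of $k$ groups of order two. This is $W(\Gamma)$ for the complete
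graph. Y\'a\~nez \cite{Ya} extended their results to complete
intersections of ample divisors in products of projective spaces.
From \cite{CO} we take the idea of identifying the action of the
covering involutions on the Picard group with a reflection
representation, and of using these involutions to make a movable
class nef. What is added here is the family (\ref{eq:Y}), in which
the commutation relations can be prescribed freely, and the passage
to rationally connected varieties. We are not aware of an earlier
realization of all right-angled Coxeter groups as groups $\Bir X$,
even without the requirement of rational connectedness.

The proof of Theorem 0.2 depends on Pukhlikov's theorems
\cite{P22} on the birational superrigidity of Fano fibrations over
a base of arbitrary dimension, which extend his paper \cite{P15}.
They are stated in Subsection 1.1.

\section{From relative to absolute birational self-maps}

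This section contains the proof of Theorem 0.2. Subsection 1.1
records the rigidity theorem that we use. In Subsection 1.2 we
construct a Fano fibration $V$ over $S$, in Subsection 1.3 we
verify that the theorem applies to it, and in Subsection 1.4 we
compute $\Bir V$.\vspace{0.3cm}

{\bf 1.1. Superrigid fibrations.} Let $d\geqslant 27$ and $M=d+2$.
Let ${\cal F}$ be the space of pairs of forms of degrees $4$ and
$d$ on $\PP^{M+2}$. In \cite[Subsection 0.2]{P22} a subset
${\cal F}_{\rm reg}\subset{\cal F}$ of {\it regular} pairs is
defined. It is invariant under multiplication of the forms by
non-zero scalars. A regular pair defines an irreducible reduced
complete intersection, which is a factorial terminal Fano variety
of index one. The next statement combines Theorems 0.1, 0.2 and 0.3
of \cite{P22} for $(d_1,d_2)=(4,d)$.

{\bf Theorem 1.1} (Pukhlikov). {\it {\rm (i)} The codimension of
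${\cal F}\setminus{\cal F}_{\rm reg}$ in ${\cal F}$ is at least
$\frac12(M^2-17M+64)$.

{\rm (ii)} Let $S$ be a non-singular rationally connected
projective variety of positive dimension. Let
$V\subset S\times\PP^{M+2}$ be given, locally over $S$, by a pair
of forms whose coefficients are regular functions and whose value
at every point belongs to ${\cal F}_{\rm reg}$. Then the projection
$\pi\colon V\to S$ is a Mori fibre space. Suppose in addition that:

{\rm (A)} if $-kK_V+\pi^*Z$ is effective, with $k\geqslant 1$ and
$Z\in\Pic S$, then $Z$ is pseudoeffective;

{\rm (B)} if $C$ belongs to a family of irreducible rational curves
covering a dense open subset of $S$, and $F$ is a fibre of $\pi$,
then no positive multiple of the class $-(K_V\cdot\pi^{-1}(C))-F$
is effective.

Then $V/S$ is birationally superrigid. In particular, for every
$\chi\in\Bir V$ there is $\beta\in\Bir S$ with
$\pi\circ\chi=\beta\circ\pi$, and $\chi$ maps the fibre over a
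general point $s$ isomorphically onto the fibre over
$\beta(s)$.}\vspace{0.3cm}

{\bf 1.2. The construction.} Let $f\colon S\to B$ be as in Theorem
0.2. Choose an embedding $B\subset\PP^N$, and let $H_B$ be the pull
back to $S$ of the hyperplane class. The non-zero sheaf
$f_*\OO_S(rK_S)$ acquires a non-zero section after a sufficiently
positive twist. Hence there is an integer $l\geqslant 1$ such that
\begin{equation}\label{eq:eff}
K_S+\lambda H_B\quad\mbox{is pseudoeffective for all}\quad
\lambda\geqslant l.
\end{equation}
Take any $d\geqslant 27$ for which $N<\frac12(M^2-17M+64)$. Let
$g_1(u,x)$ and $g_2(u,x)$ be general forms of bidegrees $(l,4)$ and
$(l,d)$ on $\PP^N\times\PP^{M+2}$.

{\bf Lemma 1.1.} {\it {\rm (i)} For every $u\in\PP^N$ the pair
$(g_1(u,\cdot),g_2(u,\cdot))$ is regular.

{\rm (ii)} For any two distinct points $u,u'\in\PP^N$ the quartics
$g_1(u,\cdot)=0$ and $g_1(u',\cdot)=0$ are not projectively
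equivalent.

{\rm (iii)} For a general point $u\in B$ the quartic
$g_1(u,\cdot)=0$ has no non-trivial projective automorphisms, and
the variety $g_1(u,\cdot)=g_2(u,\cdot)=0$ is non-singular.}

{\bf Proof.} Evaluation at a point $u$ maps the space of pairs
$(g_1,g_2)$ linearly onto ${\cal F}$. By Theorem 1.1 (i), the pairs
that are not regular at $u$ have codimension greater than $N$.
Letting $u$ vary, we get (i).

Evaluation of $g_1$ at two distinct points is a linear surjection
onto the space of pairs of quartic forms. The projectively
equivalent pairs have codimension at least
$$
\binom{M+6}{4}-(M+3)^2>M^2>2N.
$$
Letting the two points vary, we get (ii).

The properties in (iii) hold on a dense open subset of ${\cal F}$,
by the theorem of Matsumura and Monsky \cite{MM} and by Bertini's
theorem. We may require that the value of $(g_1,g_2)$ at one chosen
point of $B$ lies in this subset. Q.E.D.

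Now set
$$
V=\{(s,x)\in S\times\PP^{M+2}\mid g_1(f(s),x)=g_2(f(s),x)=0\}.
$$
By Lemma 1.1 (i), the projection $\pi\colon V\to S$ is a fibration
of the kind considered in Theorem 1.1 (ii).\vspace{0.3cm}

{\bf 1.3. The numerical conditions.} Let $H$ be the pull back to
$V$ of the hyperplane class of $\PP^{M+2}$. It is nef, and
$(H^M\cdot F)=4d$ for a fibre $F$. By adjunction,
$$
-K_V=H-\pi^*(K_S+2lH_B).
$$

{\bf Proposition 1.1.} {\it The fibration $V/S$ satisfies the
conditions {\rm (A)} and {\rm (B)}.}

{\bf Proof.} For an irreducible curve $C\subset S$ set
$V_C=\pi^{-1}(C)$. The class of $V$ in $S\times\PP^{M+2}$ is
$(lH_B+4H)(lH_B+dH)$, so that
$(H^{M+1}\cdot V_C)=l(4+d)(H_B\cdot C)$. Therefore
$$
(-K_V\cdot V_C\cdot H^M)=-4d\,((K_S+\lambda H_B)\cdot C),\qquad
\lambda=l\left(2-\frac14-\frac1d\right)\geqslant l.
$$
If $C$ belongs to a covering family, then (\ref{eq:eff}) gives
\begin{equation}\label{eq:neg}
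(-K_V\cdot V_C\cdot H^M)\leqslant 0.
\end{equation}
Thus the class in (B) has intersection number at most $-4d$ with
$H^M$, and none of its positive multiples is effective.

Let $D\in|-kK_V+\pi^*Z|$, and let $C$ be a general member of any
covering family of irreducible curves on $S$. The variety $V_C$ is
irreducible and is not contained in $D$. By (\ref{eq:neg}),
$$
0\leqslant(D\cdot V_C\cdot H^M)\leqslant 4d\,(Z\cdot C).
$$
A divisor that is non-negative on all covering families of curves
is pseudoeffective \cite[Theorem 0.2]{BDPP}. This proves (A).
Q.E.D.\vspace{0.3cm}

{\bf 1.4. Proof of Theorem 0.2.} The equations of $V$ depend on $s$
only through $f(s)$. Hence the formula $(s,x)\mapsto(\beta(s),x)$
defines an embedding $\Bir(S/B)\to\Bir V$.

To see that it is surjective, take $\chi\in\Bir V$. By Theorem 1.1
and Proposition 1.1, it covers some $\beta\in\Bir S$ and induces an
isomorphism of fibres $\chi_s\colon F_s\to F_{\beta(s)}$ for
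general $s$. Both fibres are embedded by their complete
anticanonical systems, so $\chi_s$ is a projective transformation.
Since $d>4$, each fibre lies on exactly one quartic. Thus $\chi_s$
maps the quartic $g_1(f(s),\cdot)=0$ onto the quartic
$g_1(f(\beta(s)),\cdot)=0$. Lemma 1.1 (ii) gives
$f(\beta(s))=f(s)$, and then Lemma 1.1 (iii) shows that $\chi_s$ is
the identity. Therefore $\Bir V\cong\Bir(S/B)$.

Let $X$ be a projective resolution of singularities of $V$. The
general fibre of $\pi$ is a non-singular Fano variety, so it is
rationally connected \cite{KMM}. Since $S$ is rationally connected,
so is $X$ \cite{GHS}. Finally, $\dim X=\dim S+d+2$, where $d$ is
any sufficiently large integer. Q.E.D.

\section{The geometry of the variety $Y$}

Throughout this section we use the notation of Subsection 0.2. In
Subsection 2.1 we find the canonical class of $Y$ and the sections
of some line bundles. The Picard group and the nef cone are
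described in Subsection 2.2. The action of $W(\Gamma)$ is
constructed in Subsection 2.3.

The symbol $H_i$ stands for the hyperplane class of $Q_i$ and for
its pull backs. Points and curves on $Y$ are taken over an
algebraic closure $\overline L$ of $L$, and we omit extensions of
scalars from the notation. For an edge $e$ let $B_e\subset R_e$ be
the span of the generic forms $b_{e,1},\dots,b_{e,m}$. It has
dimension $m$.\vspace{0.3cm}

{\bf 2.1. First properties.} We start with an observation that
holds for all values of the parameters.

{\bf Remark 2.1.} Any point $x_j\in Q_j$ can be completed to a
solution of (\ref{eq:Y}). Indeed, choose the remaining coordinates
one at a time. When $x_i$ is chosen, the coordinates already fixed
impose at most $n_i$ linear conditions on it, and $\dim Q_i=n_i$.

For a fixed point $x\in P$, the equations (\ref{eq:Y}) are $m|E|$
independent linear conditions on ${\cal A}$. Hence ${\cal Y}$ is a
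vector bundle over $P$. In particular, it is non-singular,
irreducible and rational. It maps onto ${\cal A}$ by Remark 2.1.
Therefore $Y$ is non-singular of dimension
$$
\sum_{i\in I}n_i-m|E|=m|E|.
$$
Since $K_{Q_i}=-n_iH_i$, the adjunction formula gives
$$
K_Y=-\sum_{i\in I}n_iH_i+m\sum_{\{i,j\}\in E}(H_i+H_j)=0.
$$

{\bf Lemma 2.1.} {\it Let $J\subset I$, $|J|\leqslant 2$, and
$H_J=\sum_{i\in J}H_i$. The restriction map
$$
H^0(P,\OO(H_J))\to H^0(Y,\OO(H_J))
$$
is surjective. Its kernel is $B_J$ if $J$ is an edge, and is zero
otherwise.}

{\bf Proof.} Since $Y$ has the expected codimension, the Koszul
complex of the equations (\ref{eq:Y}) resolves $\OO_Y(H_J)$. Its
term of degree $-p$ is a direct sum of the line bundles
$$
{\cal K}_a=\OO_P\Bigl(H_J-\sum_{e=\{i,j\}}a_e(H_i+H_j)\Bigr),
\qquad 0\leqslant a_e\leqslant m,\quad \sum_{e}a_e=p.
$$
The bundle $\OO_{Q_i}(t)$ has no cohomology for $-n_i<t<0$. It has
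only $H^0$ for $t\geqslant 0$, and only $H^{n_i}$ for $t=-n_i$. By
the K\"unneth formula, ${\cal K}_a$ has non-zero cohomology only if
$$
\sum_{e\ni i}a_e\in\{0,n_i\}\quad\mbox{for}\ i\notin J,\qquad
\sum_{e\ni i}a_e\leqslant 1\quad\mbox{for}\ i\in J.
$$
Assume that these conditions hold. Every edge $e\neq J$ has an end
outside $J$, so $a_e\in\{0,m\}$. If $a_e=m$, then both ends of $e$
lie outside $J$, and $a_{e'}=m$ for every edge $e'$ meeting $e$.
Hence the edges with $a_e=m$ form a union of connected components
of $\Gamma$. Let $k$ be the number of these edges.

If $k>0$, then the cohomology of ${\cal K}_a$ lies in degree $2mk$,
whereas $p\leqslant mk+1$. In the hypercohomology spectral sequence
such a term has total degree at least $m-1\geqslant 2$, so it does
not affect $H^0(Y,\OO(H_J))$.

If $k=0$, then either $a=0$, or $J$ is an edge, $a_J=1$ and all
other $a_e$ vanish. The first case contributes $H^0(P,\OO(H_J))$ in
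degree $0$. The second contributes $m$ copies of $H^0(P,\OO)$ in
degree $-1$, and the differential maps them onto $B_J$. Q.E.D.

For $J=\emptyset$ we get $H^0(Y,\OO_Y)=L$. Thus $Y$ is
geometrically irreducible, and the first claim of Theorem 0.3 is
proved.\vspace{0.3cm}

{\bf 2.2. The Picard group and the nef cone.} Fix $i\in I$. Let
$Y^i\subset\prod_{j\neq i}Q_j$ be defined by the equations
(\ref{eq:Y}) for the edges not containing $i$. The remaining
equations give a homomorphism of vector bundles on $Y^i$,
$$
\varphi_i\colon U_i\otimes\OO\to
\bigoplus_{j\sim i}\OO(H_j)^{\oplus m},
$$
of ranks $n_i+2$ and $n_i$ respectively. The fibre of the
projection $Y\to Y^i$ over a point $z$ is
$Q_i\cap\PP(\ker\varphi_i(z))$.

{\bf Lemma 2.2.} {\it There is a curve $C_i\subset Y$ with
$(H_i\cdot C_i)>0$ and $(H_j\cdot C_i)=0$ for all $j\neq i$.}

{\bf Proof.} If $\varphi_i(z)$ is not surjective for some $z$, then
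the fibre over $z$ has positive dimension, and any curve in it will
do. Suppose that $\varphi_i$ is surjective everywhere. Its kernel
is then a vector bundle of rank 2 with the total Chern class
$$
\prod_{j\sim i}(1+H_j)^{-m}.
$$
The component of degree 3 of this class must vanish. Up to sign, it
is a combination with positive coefficients of all cubic monomials
in the nef classes $H_j$, $j\sim i$. Choose $j\sim i$. By Remark
2.1, some irreducible component of $Y^i$ maps onto $Q_j$, and
$n_j\geqslant 3$. On that component $H_j^3$ has positive degree
with respect to an ample class, and the other monomials have
non-negative degrees. This is a contradiction. Q.E.D.

{\bf Proposition 2.1.} {\it The classes $H_i$, $i\in I$, form a
basis of the group $\Pic Y$ of classes of divisors defined over
$L$. A class $\sum d_iH_i$ is nef if and only if all
$d_i\geqslant 0$.}

{\bf Proof.} Since ${\cal Y}$ is a vector bundle over a product of
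quadrics of dimension at least 3, the classes $H_i$ generate
$\Pic{\cal Y}$. Every divisor on the generic fibre $Y$ extends to
the non-singular variety ${\cal Y}$, so they generate $\Pic Y$.
Intersecting with the curves $C_i$, we see that they are
independent and that a nef class has non-negative coefficients. The
converse holds because each $|H_i|$ is free. Q.E.D.\vspace{0.3cm}

{\bf 2.3. The involutions.} We now pull $\varphi_i$ back to $Y$.
Let $Y^\circ_i\subset Y$ be the open set of points $x$ such that
$\ker\varphi_i(x)$ is two-dimensional and $q_i$ is not identically
zero on it.

{\bf Lemma 2.3.} {\it The complement of $Y^\circ_i$ has codimension
at least 2 in $Y$.}

{\bf Proof.} The same conditions define an open subset of
${\cal Y}$. It is enough to bound the codimension of its complement
in each fibre ${\cal Y}_x$ of the vector bundle ${\cal Y}\to P$.

Let $e=\{i,j\}$. As $b$ runs over the forms in $R_e$ vanishing at
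$(x_i,x_j)$, the form $b(\cdot,x_j)$ runs over all linear forms on
$U_i/\langle x_i\rangle$. Thus $\varphi_i$ defines a linear
surjection of ${\cal Y}_x$ onto the space of
$n_i\times(n_i+1)$ matrices. The matrices of non-maximal rank have
codimension 2. Sending a matrix of maximal rank to its kernel gives
a fibre bundle over $\PP(U_i/\langle x_i\rangle)$, which is the
space of lines through $x_i$. The lines contained in $Q_i$ have
codimension 2 in this space. Q.E.D.

On $Y_i^\circ$ consider the vector bundle ${\cal E}=\ker\varphi_i$
of rank 2. We have
$$
\det{\cal E}=\OO\Bigl(-m\sum_{j\sim i}H_j\Bigr).
$$
The bundle ${\cal E}$ contains the tautological line subbundle
${\cal N}=\OO(-H_i)$, on which $q_i$ vanishes. On every fibre of
${\cal E}$ the form $q_i$ is therefore the product of an equation
of ${\cal N}$ and another non-zero linear form. The second factor
defines a surjection ${\cal E}\to({\cal E}/{\cal N})^*$. Its kernel
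${\cal N}'$ is an isotropic line subbundle, and
\begin{equation}\label{eq:N}
{\cal N}'\cong\det{\cal E}\otimes({\cal E}/{\cal N})\cong
(\det{\cal E})^{\otimes 2}\otimes{\cal N}^{-1}.
\end{equation}
Replacing $x_i$ by the point $\PP({\cal N}'_x)$ and keeping the
other coordinates, we obtain a morphism
$\sigma_i\colon Y_i^\circ\to Y$. It is a birational involution of
$Y$, defined over $L$.

Since $Y$ is non-singular and $K_Y=0$, every birational self-map of
$Y$ is an isomorphism in codimension one \cite[Theorem 3.52]{KM}.
Consequently $\Bir_LY$ acts on $\Pic Y$. By (\ref{eq:N}) and Lemma
2.3,
\begin{equation}\label{eq:refl}
\sigma_i^*H_i=-H_i+2m\sum_{j\sim i}H_j,\qquad
\sigma_i^*H_j=H_j\quad\mbox{for}\ j\neq i.
\end{equation}

{\bf Proposition 2.2.} {\it The assignment $s_i\mapsto\sigma_i$
defines an injective homomorphism $W(\Gamma)\to\Bir_LY$.}

{\bf Proof.} The involution $\sigma_i$ changes only $x_i$. The new
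value depends only on $x_i$ and on the coordinates $x_j$ with
$j\sim i$. Hence the involutions attached to non-adjacent vertices
commute, and the homomorphism is well defined.

Let $(\varepsilon_i)$ be the basis dual to $(H_i)$. By
(\ref{eq:refl}), the involution $\sigma_i$ acts on the dual space
by
$$
\varepsilon_i\mapsto-\varepsilon_i,\qquad
\varepsilon_j\mapsto\varepsilon_j+k_{ij}\varepsilon_i
\quad(j\neq i),
$$
where $k_{ij}=2m$ if $i\sim j$, and $k_{ij}=0$ otherwise. By the
theorem of Tits and Vinberg \cite[Theorem 4.2.7]{BB}, these
formulas define a faithful representation of $W(\Gamma)$ whenever
$k_{ij}=0$ for the non-adjacent pairs, and $k_{ij}>0$,
$k_{ij}k_{ji}\geqslant 4$ for the adjacent ones. Q.E.D.

From now on we regard $W(\Gamma)$ as a subgroup of $\Bir_LY$.

\section{The group of birational self-maps}

In Subsection 3.1 we show that every birational self-map of $Y$
becomes biregular after composition with an element of $W(\Gamma)$.
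Subsection 3.2 contains a dimension count, which is used in
Subsection 3.3 to exclude biregular automorphisms and to finish the
proof of Theorem 0.3. Theorem 0.1 and its corollary are proved in
Subsection 3.4.\vspace{0.3cm}

{\bf 3.1. Untwisting.} The class $A=\sum_{i\in I}H_i$ is very
ample. For $D\in\Pic Y$ set $\deg D=(D\cdot A^{\dim Y-1})$. Set
also
$$
\alpha_i=\sigma_i^*H_i-H_i=\sigma_i^*A-A.
$$

{\bf Lemma 3.1.} {\it For every $i$ we have $\deg\alpha_i>0$.}

{\bf Proof.} Let $p\colon\widetilde Y\to Y$ be a birational
morphism from a non-singular projective variety such that
$p'=\sigma_i\circ p$ is a morphism. The classes $p^*A$ and $p'^*A$
are nef and big, and their top self-intersections are both equal to
$\deg A$. By the Khovanskii-Teissier inequality,
$$
\deg\sigma_i^*A=(p'^*A\cdot(p^*A)^{\dim Y-1})\geqslant\deg A.
$$
For nef and big classes, equality holds only if they are
numerically proportional \cite[Theorem D]{BFJ}. In our case they
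would be numerically equal, and $\alpha_i$ would be numerically
trivial. However, $(\alpha_i\cdot C_i)=-2(H_i\cdot C_i)\neq 0$.
Q.E.D.

{\bf Proposition 3.1.} {\it For every $\chi\in\Bir_LY$ there is
$w\in W(\Gamma)$ such that $\chi\circ w$ is biregular.}

{\bf Proof.} For each $w$ the class $(\chi\circ w)^*A$ is effective
and non-zero, so its degree is a positive integer. Choose $w$ for
which this degree is minimal. Set $\theta=\chi\circ w$ and write
$$
D=\theta^*A=\sum_{i\in I}d_iH_i.
$$
By (\ref{eq:refl}), $(\theta\circ\sigma_i)^*A=D+d_i\alpha_i$. Lemma
3.1 and the choice of $w$ imply that $d_i\geqslant 0$ for all $i$.
Hence the system $|D|$ is free.

Since $\theta$ is an isomorphism in codimension one, the strict
transform of $|A|$ is the complete system $|D|$. Therefore $\theta$
is a morphism. A birational morphism of non-singular projective
varieties that contracts no divisors is an isomorphism.
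Q.E.D.\vspace{0.3cm}

{\bf 3.2. Generic spaces of bilinear forms.} Set $c=|I|$. Then
$m>8c^2$ by (\ref{eq:m}), and $m+2\leqslant\dim U_i\leqslant cm$
for all $i$. For an edge $e=\{i,j\}$ set
$\Pi_e=\PP(U_i)\times\PP(U_j)$. The automorphism group of $\Pi_e$
has dimension at most $2c^2m^2$. Isomorphisms between such products
are allowed to interchange the factors.

{\bf Lemma 3.2.} {\it Over the field $\overline L$ the following
statements hold.

{\rm (i)} If $e\neq e'$, then no isomorphism $\Pi_e\to\Pi_{e'}$
identifies $B_{e'}$ with $B_e$.

{\rm (ii)} No non-trivial automorphism of $\Pi_e$ of finite order
preserves $B_e$.}

{\bf Proof.} The collection $(B_e)_{e\in E}$ is the generic point
of a product of complex Grassmannians. It is therefore enough to
show that each of the excluded possibilities puts it in a
constructible subset of positive codimension, defined over $\CC$.

(i) The Grassmannian of $m$-dimensional subspaces of $R_e$ has
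dimension $m(\dim R_e-m)\geqslant m^3$. For a fixed $B_{e'}$, the
subspaces that can be identified with it form a set of dimension at
most $2c^2m^2<m^3$.

(ii) Write $\rho=\dim R_e\geqslant m^2$. An automorphism of finite
order acts on $R_e$ by an operator $\tau$ defined up to a scalar,
and we may choose $\tau$ of finite order. Let $\rho_\mu$ be the
dimensions of its eigenspaces, and let
$\delta=\min_\mu(\rho-\rho_\mu)$. We claim that
\begin{equation}\label{eq:codim}
\mbox{the $\tau$-invariant subspaces have codimension}\
\geqslant\frac{m\delta}{2}
\end{equation}
in the Grassmannian. Indeed, the invariant subspaces meeting the
eigenspaces in dimensions $a_\mu$, where $\sum a_\mu=m$, form a set
of codimension
$$
m(\rho-m)-\sum_\mu a_\mu(\rho_\mu-a_\mu)=
\sum_\mu a_\mu(\rho-\rho_\mu)-\Bigl(m^2-\sum_\mu a_\mu^2\Bigr).
$$
Choose an eigenspace of maximal dimension, and let $a$ be the
corresponding number $a_\mu$. The expression in the last brackets
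is at most $m^2-a^2\leqslant 2m(m-a)$. For every other eigenspace,
$$
\rho-\rho_\mu\geqslant\max\left\{\delta,\frac{\rho}{2}\right\}
\geqslant\frac{\delta}{2}+\frac{\rho}{4}
\geqslant\frac{\delta}{2}+2m.
$$
Hence the codimension is at least $a\delta+(m-a)\delta/2$, which
proves (\ref{eq:codim}).

Suppose first that the automorphism preserves the two factors of
$\Pi_e$. Then $\tau=g\otimes g'$, where $g$ and $g'$ can be taken
of finite order. For each of $g$, $g'$ take the codimension of its
largest eigenspace, and let $t\geqslant 1$ be the greater of the
two numbers. Say it is attained for $g$. Choosing a basis of
eigenvectors of $g'$, we see that $\delta\geqslant tm$. The
conjugacy classes of $g$ and $g'$ are defined over $\CC$, and each
has dimension at most $2tcm$. By (\ref{eq:codim}), the subspaces
preserved by some pair from these classes have codimension at least
$$
\frac{tm^2}{2}-4tcm>0.
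$$

Suppose now that the factors are interchanged. Then $\rho=\nu^2$,
where $\nu=\dim U_i=\dim U_j$, and
$\tau(u\otimes v)=g(v)\otimes g'(u)$. The trace of $\tau$ equals
that of $gg'$. Since $\tau^2=gg'\otimes g'g$ has finite order, the
eigenvalues of $gg'$ are roots of unity. Thus
$|\mathop{\rm tr}\tau|\leqslant\nu$. On the other hand,
$|\mathop{\rm tr}\tau|\geqslant\rho_\mu-(\rho-\rho_\mu)$ for every
$\mu$. It follows that
$$
\delta\geqslant\frac{\nu^2-\nu}{2}\geqslant\frac{m^2}{2}.
$$
The automorphisms of this kind of a given order form a set defined
over $\CC$, of dimension at most $2c^2m^2$. By (\ref{eq:codim}),
the subspaces preserved by one of them have codimension at least
$m^3/4-2c^2m^2>0$. Q.E.D.\vspace{0.3cm}

{\bf 3.3. Proof of Theorem 0.3.} In view of Propositions 2.2 and
3.1, it remains to show that every biregular automorphism $\theta$
of $Y$ over $L$ is trivial.

By Proposition 2.1, the classes $H_i$ are the primitive generators
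of the extremal rays of the nef cone, so $\theta^*$ permutes them.
In particular, $\theta^*A=A$. The automorphisms preserving $A$ form
a linear algebraic group. This group is finite, since otherwise it
would contain ${\mathbb G}_a$ or ${\mathbb G}_m$ over
$\overline L$, and $Y$ would be uniruled. Thus $\theta$ has finite
order.

By Lemma 2.1, $H^0(Y,\OO(H_i))=U_i^*$. Hence $\theta$ extends
canonically to an automorphism of finite order of
$\prod_i\PP(U_i)$, possibly permuting the factors. By the same
lemma, the space of forms in $U_i^*\otimes U_j^*$, $i\neq j$,
vanishing on $Y$ is $B_e$ if $e=\{i,j\}$ is an edge, and is zero
otherwise. So $\theta$ permutes the edges and the spaces $B_e$.

By Lemma 3.2 (i), $\theta$ maps every edge $e$ to itself. By Lemma
3.2 (ii), it acts trivially on $\Pi_e$. Every vertex lies on an
edge, so $\theta$ is the identity. Q.E.D.\vspace{0.3cm}

{\bf 3.4. Proof of Theorem 0.1.} Let $\Gamma'$ be obtained from
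$\Gamma$ by deleting the isolated vertices. Then
$W(\Gamma)=W(\Gamma')\times Z$, where $Z$ is the finite group
generated by the deleted vertices, and
$$
W(\Gamma)\rtimes G\cong W(\Gamma')\rtimes(Z\rtimes G).
$$
We may therefore assume that $\Gamma$ has no isolated vertices. Let
$T$ be the regular representation of $G$. If $\Gamma$ is empty, we
take ${\cal Y}={\cal A}=T$; then $Y$ is a point, and the argument
below applies unchanged.

The group $G$ preserves the degrees of the vertices, so it acts on
$\bigoplus U_i$ by permuting the summands, compatibly with the
forms $q_i$. Consequently it acts on $P$, ${\cal A}$ and
${\cal Y}$, and the projection ${\cal Y}\to{\cal A}$ is
equivariant. Because of the summand $T$, the action on ${\cal A}$
is faithful. Regard the involutions $\sigma_i$ as birational
self-maps of ${\cal Y}$. From their construction,
\begin{equation}\label{eq:conj}
g\circ\sigma_i\circ g^{-1}=\sigma_{g(i)}\qquad\mbox{for}\ g\in G.
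\end{equation}

Set $K=L^G$. Choose a projective model $B$ of the field $K$, and a
non-singular projective model $S$ of ${\cal Y}$ for which the
inclusion $K\subset\CC({\cal Y})$ is induced by a morphism
$f\colon S\to B$. The variety $S$ is rational. The generic fibre of
$f$ is birational to $Y$, regarded as a variety over $K$. Since
$K_Y=0$, we have $f_*\OO_S(K_S)\neq 0$. Thus Theorem 0.2 applies,
and it remains to compute $\Bir(S/B)$.

Since $Y$ is geometrically irreducible over $L$, the field $L$ is
the algebraic closure of $K$ in $\CC(S)$. It is therefore preserved
by every element of $\Bir(S/B)$, and we obtain an exact sequence
$$
1\to\Bir_LY\to\Bir(S/B)\to\mathop{\rm Gal}(L/K)=G.
$$
The action of $G$ on ${\cal Y}$ shows that the last map is
surjective and has a section. By Theorem 0.3 and (\ref{eq:conj}),
$$
\Bir(S/B)\cong W(\Gamma)\rtimes G.
$$
This proves Theorem 0.1. Q.E.D.

{\bf Proof of Corollary 0.1.} All the groups in Theorem 0.1 are
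finitely presented.

(i) Every finitely generated right-angled Artin group is a subgroup
of finite index in a right-angled Coxeter group \cite{DJ}.

(ii) Take the reflection groups of the compact right-angled
hyperbolic pentagon, dodecahedron and 120-cell.

(iii) There are Gromov hyperbolic right-angled Coxeter groups of
arbitrarily high virtual cohomological dimension \cite{JS}.

(iv) Let $\Lambda$ be the given group. It has a subgroup
$\Lambda_0$ of finite index that embeds in a finitely generated
right-angled Artin group: see \cite{HW} for Coxeter groups and
\cite{Ag} for hyperbolic 3-manifolds. By \cite{DJ}, $\Lambda_0$
then embeds in some $W(\Gamma)$. We may assume that $\Lambda_0$ is
normal; set $G=\Lambda/\Lambda_0$. By the Kaloujnine-Krasner
theorem, $\Lambda$ embeds in the wreath product $W(\Gamma)\wr G$.
This is the group of Theorem 0.1 for the disjoint union of $|G|$
copies of $\Gamma$, permuted by $G$. Q.E.D.

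\end{document}
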